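\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\nR}{\mathbb R}
\newcommand{\nC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Constant coefficient operators with an indefinite weight]
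{The similarity problem for constant coefficient operators with an indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be a real measurable function on $\nR^n$. The operator $(\sgn x_n)p(D)$ in $L^2(\nR^n)$ is shown to be similar to a self-adjoint operator if and only if, on almost every line parallel to the last coordinate axis, either $p$ vanishes, or $p$ has constant sign and $\log|p|$ has bounded mean oscillation, with a bound independent of the line. In particular, similarity holds for every nonnegative polynomial, which completes the study of polynomial symbols begun by \'{C}urgus and Najman, and for every symmetric L\'evy exponent. For nonnegative matrix symbols, similarity is equivalent to a first order bound for the resolvent on the imaginary axis, and it can fail for polynomial symbols. For the weight $x$ on the real line, the criterion is that $p$ be a doubling weight.
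\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the spectral problem
\[
P(D)u=\lambda\,(\sgn x_n)\,u \quad\text{on}\quad \nR^n .
\]
Here $P$ is a measurable function on $\nR^n$ whose values are Hermitian $N\times N$ matrices, and $L=P(D)$ is the corresponding self-adjoint Fourier multiplier in $\cH=L^2(\nR^n;\nC^N)$, taken on its maximal domain. Let $J$ be the operator of multiplication by $\sgn x_n$. The form $[f,g]=\langle Jf,g\rangle$ makes $\cH$ a Kre\u{\i}n space. The operator $A=JL$ is self-adjoint in this Kre\u{\i}n space, and it is nonnegative there if $P\ge0$. The {\em similarity problem} asks for which symbols $A$ is similar to a self-adjoint operator in the Hilbert space $\cH$. Questions of this kind arise in the theory of forward-backward and kinetic equations, see \cite{Be85,Ka08}.

For scalar symbols, which we denote by $p$, the problem goes back to \'{C}urgus and Najman. They proved similarity for $p(\xi)=\xi^2$ in \cite{CN95} and treated ordinary differential operators of higher order in \cite{CN96}. In \cite{CN98} they took up partial differential operators and proved similarity for a special class of nonnegative polynomials, which contains $|\xi|^2$. For polynomials of even degree in one variable, Karabash \cite{Ka00} showed that similarity holds exactly when $p$ does not change sign. To our knowledge, the problem has remained open for general polynomials in two or more variables, and no criterion has been known for non-polynomial symbols or for systems.

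We solve the problem for all real scalar symbols and for all nonnegative matrix symbols. The starting point is the following obvious necessary condition.

\begin{definition}
An operator $A$ in a Hilbert space has the {\em $R$-property} if $iy\in\rho(A)$ for all real $y\ne0$ and there exists $K\ge1$ such that
\begin{equation}\label{eq:R}
\|(A-iy)^{-1}\|\le K/|y|\quad\text{for all}\quad y\in\nR\setminus\{0\}.
\end{equation}
\end{definition}

Our main results are the following. If $P\ge0$, then $A$ is similar to a self-adjoint operator if and only if it has the $R$-property (Theorem~\ref{t:sys}). For a real scalar symbol $p$, each of these two properties is equivalent to the existence of a constant $C$ such that, for almost all $\xi'\in\nR^{n-1}$,
\begin{equation}\label{eq:crit}
p(\xi',\cdot)=0\ \text{ a.e.,}\qquad\text{or}\qquad
p(\xi',\cdot)=\pm e^{b}\ \text{ a.e., with }\ \|b\|_{\BMO}\le C,
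\end{equation}
where the real function $b$ and the sign depend only on $\xi'$ (Theorem~\ref{t:scal}). It follows that a real polynomial gives similarity if and only if it does not change sign on any line parallel to the last coordinate axis. For a nonnegative polynomial, the half-space $\{x_n>0\}$ may be replaced by any polyhedral set (Corollary~\ref{c:pol}).

To prove similarity we insert a formula for the resolvent into the criterion of Veseli\'c \cite{Ve72} and estimate the result by a weighted inequality. This scheme was used in \cite{Ko13,CD15,CDT24} for couplings governed by scalar Weyl functions. In particular, Kostenko \cite{Ko13} proved that linear resolvent growth implies similarity for nonnegative indefinite Sturm--Liouville operators with even coefficients. In our setting the two half-spaces in general interact through an operator of infinite rank, and block Toeplitz operators take the place of the Weyl functions. There are two steps. First, the $R$-property forces the logarithms of the eigenvalues of $P$ to have bounded mean oscillation (Section~\ref{s:nec}). Second, these logarithms provide weights under which the resolvent bound is stable, and the weighted bounds can be integrated along the imaginary axis (Section~\ref{s:suf}).

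The condition $\log p\in\BMO$ means that $J$ is bounded in the space with the Fourier weight $p^{\varepsilon}$ for some $\varepsilon>0$. Its sufficiency in the scalar case is therefore close in spirit to the regularity criterion of \cite{Cu85}, on which the approach of \'{C}urgus and Najman is based. The same condition governs the interpolation of weighted Hardy spaces \cite{CMW92}.

In Section~\ref{s:lin} we replace $\sgn x$ by the weight $x$ of kinetic theory, in one variable. For $p(\xi)=\xi^2$ similarity was proved by Fleige and Najman \cite{FN98}. For a general positive symbol we show that it holds if and only if $p$ is doubling (Theorem~\ref{t:lin}). Finally, Section~\ref{s:ex} contains examples. Similarity holds for all symmetric L\'evy generators and for the Lam\'e operator, and it fails for convolution with a Gaussian and for the system $I-\nabla\operatorname{div}$. Curved interfaces are not considered in this paper.

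\subsection{Notation.}
We write $\xi=(\xi',\xi_n)$ and $\hat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$. In Sections~\ref{s:pre}--\ref{s:suf} a function of $\xi$ is identified with the Fourier multiplier it defines. The Hardy spaces of the upper half-plane, scalar, vector or matrix valued, are denoted by $H^2$ and $H^\infty$. The indicator function of a set $X$ is $\one_X$, and its Lebesgue measure is $|X|$. For an operator $A$ we write $\rho(A)$ for the resolvent set and put $R_y=(A-iy)^{-1}$.

\section{Preliminaries}\label{s:pre}

\subsection{Nonnegative operators in Kre\u{\i}n spaces}
In this subsection $J$ is any self-adjoint unitary operator in a Hilbert space, $L$ is a nonnegative self-adjoint operator with spectral measure $E$, and $A=JL$. We use the criterion of Veseli\'c \cite{Ve72} in the following form, which is contained in \cite[Theorems~2.1 and~2.2]{CDT24}.

\begin{theorem}\label{t:Ves}
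Assume that $iy\in\rho(A)$ for all $y>0$ and that
\[
\int_0^\infty\re\,[R_yf,f]\,dy<\infty\quad\text{for every } f .
\]
Then $A$ is similar to a self-adjoint operator.
\end{theorem}

The integrand is nonnegative. Indeed, with $u=R_yf$ we have
\begin{equation}\label{eq:pos}
\re\,[R_yf,f]=\re\,[u,(A-iy)u]=\|L^{1/2}R_yf\|^2 .
\end{equation}

The next property says that $J$ cannot move a vector entirely from low to much higher spectral values of $L$.

\begin{definition}
The pair $(J,L)$ has the {\em $S$-property} if there exist $M\ge1$ and $r<1$ such that
\[
\bigl\|E\bigl((My,\infty)\bigr)\,J\,E\bigl([0,y]\bigr)\bigr\|\le r\quad\text{for all}\quad y>0 .
\]
\end{definition}

\begin{proposition}\label{p:RS}
The operator $A$ has the $R$-property if and only if the pair $(J,L)$ has the $S$-property.
\end{proposition}

\begin{proof}
Assume the $S$-property. Let $y\in\nR\setminus\{0\}$, $\eta=|y|$, $u\in\dom L$ and $g=(L-iyJ)u$. Then
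\[
\|L^{1/2}u\|^2=\re\langle g,u\rangle\le\|g\|\,\|u\|.
\]
Put $E_1=E([0,M\eta])$. Applying $E_1$ to the definition of $g$ gives
\[
\eta\|E_1Ju\|\le\|g\|+(M\eta)^{1/2}\|L^{1/2}u\|.
\]
By the $S$-property,
\[
\|(I-E_1)Ju\|\le r\|u\|+\|E((\eta,\infty))u\|\le r\|u\|+\eta^{-1/2}\|L^{1/2}u\| .
\]
Since $\|Ju\|=\|u\|$, these inequalities yield
\[
(1-r)\|u\|\le\eta^{-1}\|g\|+(1+\sqrt M\,)\bigl(\eta^{-1}\|g\|\,\|u\|\bigr)^{1/2}.
\]
Hence $\eta\|u\|\le K\|g\|$, where $K$ depends only on $M$ and $r$. The adjoint $L+iyJ$ obeys the same estimate. Thus $A-iy=J(L-iyJ)$ is invertible and \eqref{eq:R} holds.

Conversely, assume \eqref{eq:R}. Put $M=4(2K+1)^2$, let $y>0$, and set $t=\sqrt M\,y$ and $B=(L-itJ)^{-1}$, so that $\|B\|\le K/t$. Let $u$ be a unit vector in the range of $E([0,y])$. Write $Ju=v+Lw$, where $v=E([0,My])Ju$ and $\|w\|\le(My)^{-1}$. Then
\[
u=B(Lu-itv-itLw),\qquad BLw=w+itBJw .
\]
Consequently
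\[
1\le\frac{Ky}{t}+K\|v\|+\frac{t(1+K)}{My}=K\|v\|+\frac12 .
\]
So $\|v\|\ge(2K)^{-1}$, and the $S$-property holds with $r^2=1-(2K)^{-2}$.
\end{proof}

\subsection{Bounded mean oscillation and weighted estimates}
For a real function $b$ on $\nR$ let $\|b\|_{\BMO}=\sup_I|I|^{-1}\int_I|b-b_I|$, where $I$ runs through the bounded intervals and $b_I$ is the mean of $b$ over $I$. We need three standard facts.
\begin{itemize}
\item[(B1)] If $\phi$ has Lipschitz constant $c$, then $\|\phi\circ b\|_{\BMO}\le2c\|b\|_{\BMO}$.
\item[(B2)] There are absolute constants $c_0,C_0>0$ such that $\|b\|_{\BMO}\le c_0$ implies that the Hilbert transform has norm at most $C_0$ in $L^2(\nR,e^{2b}ds)$. This follows from the John--Nirenberg and Hunt--Muckenhoupt--Wheeden theorems \cite[Chapter~VI]{Ga}.
\item[(B3)] Let $b$ be measurable and finite a.e. If for every interval $I$ there is a number $m_I$ with $|\{s\in I:|b(s)-m_I|>C\}|\le|I|/4$, then $\|b\|_{\BMO}$ is at most an absolute multiple of $C$. This is the John--Str\"omberg theorem \cite{St79}.
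\end{itemize}

A set $\Omega\subset\nR^n$ is called {\em polyhedral} if it is obtained from finitely many half-spaces $\{x\cdot v_k>a_k\}$, $|v_k|=1$, by taking unions, intersections and complements. We fix such a representation and let $J_\Omega$ be the operator of multiplication by $2\cdot\one_\Omega-1$. For a real function $b$ of $\xi\in\nR^n$, let $\|b\|_\Omega$ be the least constant which, for each $k$, bounds the $\BMO$ seminorm of the restriction of $b$ to almost every line parallel to $v_k$. The {\em half-space case} is $\Omega=\{x_n>0\}$, with the single direction $v_1=(0,\dots,0,1)$.

The proof of the next lemma is the conjugation argument of Coifman, Rochberg and Weiss \cite{CRW76}.

\begin{lemma}\label{l:w}
For every polyhedral set $\Omega$ there is a constant $C_\Omega$ such that
\[
\|e^{b}J_\Omega e^{-b}-J_\Omega\|\le C_\Omega\|b\|_\Omega
\]
for all bounded real functions $b$ of $\xi$ with $\|b\|_\Omega\le c_0$.
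\end{lemma}

\begin{proof}
Let $J_k$ be multiplication by $\sgn(x\cdot v_k-a_k)$. On the Fourier side, $J_k$ is a unimodular multiple of the Hilbert transform in the direction $v_k$, conjugated by $e^{ia_k\xi\cdot v_k}$. By (B2) and Fubini's theorem, $\|e^\beta J_ke^{-\beta}\|\le C_0$ for bounded real $\beta$ with $\|\beta\|_\Omega\le c_0$. The operator $J_\Omega$ is a polynomial in the $J_k$. Hence $\|e^\beta J_\Omega e^{-\beta}\|\le C$ for these $\beta$, with $C$ depending only on $\Omega$.

Since $e^{itb}$ is unitary for real $t$, the entire function $z\mapsto e^{zb}J_\Omega e^{-zb}$ is bounded by $C$ on the set $|z|\,\|b\|_\Omega\le c_0$. The Schwarz lemma gives the claim with $C_\Omega=2C/c_0$.
\end{proof}

\subsection{The resolvent and Toeplitz operators}
Let $P$ be a Hermitian symbol, let $\Omega$ be polyhedral, and put $L=P(D)$, $J=J_\Omega$ and $A=JL$. For real $y\neq0$ define
\begin{equation}\label{eq:T}
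\Pi=\tfrac12(I-J),\qquad U_y=(P+iy)(P-iy)^{-1},\qquad T_y=I-\Pi(I+U_y).
\end{equation}
The matrices $U_y(\xi)$ are unitary, and
\begin{equation}\label{eq:fact}
A-iy=T_y(L-iy).
\end{equation}
In the half-space case $\Pi$ acts, in the variable $\xi_n$, as the orthogonal projection onto $H^2$. In this case we denote by $\cT_y(\xi')$ the Toeplitz operator $u\mapsto\Pi\bigl(U_y(\xi',\cdot)u\bigr)$ in $H^2$.

\begin{lemma}\label{l:T}
The following statements hold.
\begin{enumerate}
\item If $A$ satisfies \eqref{eq:R}, then $T_y$ is invertible and $\|T_y^{-1}\|\le1+2K$.
\item In the half-space case, $A$ has the $R$-property if and only if there is a constant $K_1>1$ such that, for almost all $\xi'$,
\begin{equation}\label{eq:Toep}
\cT_y(\xi')\ \text{ is invertible and }\ \|\cT_y(\xi')^{-1}\|\le K_1\quad\text{for all}\quad y>0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $L-iy$ maps $\dom L$ bijectively onto $\cH$. So \eqref{eq:fact} gives
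\[
T_y^{-1}=(L-iy)R_y=J(I+iyR_y)-iyR_y ,
\]
which proves (i).

In the half-space case $T_y$ is a direct integral of operators $T_y(\xi')$ in $L^2(\nR;\nC^N)$. With respect to the decomposition $(H^2)^\perp\oplus H^2$, the operator $T_y(\xi')$ is triangular. Its diagonal entries are $I$ and $-\cT_y(\xi')$, and its off-diagonal entry is a contraction.

Assume \eqref{eq:R} and put $K_1=1+2K$. By (i), for all $\xi'$ outside one null set and all rational $y>0$, the operator $T_y(\xi')$ has an inverse of norm at most $K_1$. Since $y\mapsto U_y$ is continuous in the supremum norm, this extends to all $y>0$. As $(I-\Pi)T_y(\xi')=I-\Pi$, the inverse leaves $H^2$ invariant, and \eqref{eq:Toep} follows.

Conversely, assume \eqref{eq:Toep}. Since $\cT_{-y}(\xi')=\cT_y(\xi')^*$, the triangular form shows that the operators $T_y$, $y\ne0$, have uniformly bounded inverses. Now \eqref{eq:R} follows from \eqref{eq:fact}.
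\end{proof}

\section{Consequences of the resolvent bound}\label{s:nec}

In this section we work on a single line. Thus $P$ is a Hermitian symbol depending on one real variable $s$, and we drop $\xi'$ from the notation.

\subsection{Unitary functions close to $H^\infty$}
Let $\omega$ be the harmonic measure on $\nR$ at some point of the upper half-plane. The following lemma says that a unitary function at distance less than one from $H^\infty$ cannot change its signature without being far from Hermitian on a substantial set.

\begin{lemma}\label{l:sig}
For $N\ge1$ and $r\in(0,1)$ there exists $\delta=\delta(N,r)>0$ with the following property. Let $U$ be a measurable function on $\nR$ with unitary $N\times N$ values, and assume that $\|U-h\|_\infty\le r$ for some $h\in H^\infty$. Let $G$ be a measurable set on which every eigenvalue of $U$ lies within $(1-r)/2$ of $1$ or of $-1$. For $s\in G$ let $\nu(s)$ be the number of eigenvalues of the first kind. Suppose that $X_1$ and $X_2$ are sets of $\omega$-measure at least $1/30$ and that
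\[
\nu(s_1)\ne\nu(s_2)\quad\text{for all}\quad s_1\in X_1\cap G,\ \ s_2\in X_2\cap G .
\]
Then $\omega(\nR\setminus G)\ge\delta$.
\end{lemma}

\begin{proof}
Put $\kappa=1/60$ and $\varepsilon=\kappa/4$. We may assume that $\omega(\nR\setminus G)\le\kappa$. Then $\omega(X_i\cap G)\ge\kappa$ for $i=1,2$.

The closed discs $\Delta_+$ and $\Delta_-$ of radius $(1+r)/2$ centered at $1$ and $-1$ are disjoint. By Runge's theorem there is a polynomial $q$, depending only on $N$ and $r$, such that $|q-1|\le\varepsilon/N$ on $\Delta_+$ and $|q|\le\varepsilon/N$ on $\Delta_-$. The scalar function $F=\tr q(h)$ belongs to $H^\infty$ and satisfies
\[
|F|\le B:=N\max_{|z|\le2}|q(z)|.
\]
For almost every $s\in G$ and all $\tau\in[0,1]$, the spectrum of $U(s)+\tau(h(s)-U(s))$ lies in $\Delta_+\cup\Delta_-$, because $U(s)$ is normal. By continuity in $\tau$, exactly $\nu(s)$ eigenvalues of $h(s)$ lie in $\Delta_+$. Hence $|F-\nu|\le\varepsilon$ a.e.\ on $G$.

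By the mean value property, $\int F^2d\omega=(\int F\,d\omega)^2$. Taking real parts, we see that $\re F$ and $\im F$ have the same variance with respect to $\omega$. On the one hand,
\[
\Var(\im F)\le\int(\im F)^2d\omega\le\varepsilon^2+B^2\omega(\nR\setminus G).
\]
On the other hand, $\nu$ is integer valued, and so
\[
\Var(\re F)=\frac12\iint\bigl(\re F(s)-\re F(t)\bigr)^2d\omega(s)\,d\omega(t)\ge\kappa^2(1-2\varepsilon)^2\ge\frac{\kappa^2}{4}.
\]
The lemma follows with $\delta=\min\{\kappa,\kappa^2/(8B^2)\}$.
\end{proof}

\subsection{Oscillation of the eigenvalues}
Let $\mu_1(s)\le\dots\le\mu_N(s)$ be the moduli of the eigenvalues of $P(s)$.

\begin{theorem}\label{t:bmo}
Assume \eqref{eq:Toep}. Then for each $j$ either $\mu_j=0$ a.e., or $\mu_j>0$ a.e.\ and $\|\log\mu_j\|_{\BMO}\le C$, where $C$ depends only on $N$ and $K_1$.
\end{theorem}

\begin{proof}
Put $r=(1-K_1^{-2})^{1/2}$. For $u\in H^2$ and $y>0$,
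\[
\|(I-\Pi)U_yu\|^2=\|u\|^2-\|\cT_yu\|^2\le r^2\|u\|^2 .
\]
By the Nehari--Page theorem \cite{Pa70}, the norm of the Hankel operator on the left equals the distance from $U_y$ to $H^\infty$, and this distance is attained. Thus $\|U_y-h_y\|_\infty\le r$ for some $h_y\in H^\infty$.

Let $\Lambda=4/(1-r)$, and let $G_y$ be the set of those $s$ for which no $\mu_k(s)$ lies in $(y/\Lambda,\Lambda y)$. For real $\lambda$, the number $(\lambda+iy)/(\lambda-iy)$ lies within $2y/|\lambda|$ of $1$ and within $2|\lambda|/y$ of $-1$. Hence Lemma~\ref{l:sig} applies to $U_y$ and $G_y$, with
\[
\nu(s)=\#\{k:\mu_k(s)>y\}.
\]
By Tonelli's theorem, for every harmonic measure $\omega$,
\begin{equation}\label{eq:ton}
\int_0^\infty\omega(\nR\setminus G_y)\,\frac{dy}{y}\le2N\log\Lambda .
\end{equation}

Fix $j$ and an interval $I$ with center $c$. Let $\omega$ be the harmonic measure at $c+i|I|/2$. Its density is at least $(\pi|I|)^{-1}$ on $I$. Call $y>0$ {\em balanced} if both sets
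\[
X_1=\{s\in I:\mu_j(s)>y\},\qquad X_2=\{s\in I:\mu_j(s)\le y\}
\]
have Lebesgue measure at least $|I|/8$. In this case $\omega(X_i)\ge(8\pi)^{-1}>1/30$. Moreover, $\nu>N-j$ on $X_1\cap G_y$ and $\nu\le N-j$ on $X_2\cap G_y$. So $\omega(\nR\setminus G_y)\ge\delta$ by Lemma~\ref{l:sig}. In view of \eqref{eq:ton},
\begin{equation}\label{eq:bal}
\int_{\{y\text{ balanced}\}}\frac{dy}{y}\le C_1:=\frac{2N\log\Lambda}{\delta}.
\end{equation}

Suppose that both $\{\mu_j=0\}$ and its complement have positive measure. Sliding a short interval from a density point of one set to a density point of the other, we find an interval $I$ such that $\mu_j$ vanishes on exactly half of it. For this $I$ all small $y$ are balanced, which contradicts \eqref{eq:bal}.

Now let $\mu_j>0$ a.e., let $I$ be arbitrary, and let $m$ be a median of $\log\mu_j$ on $I$. If $\log\mu_j>m+2C_1$ on a subset of $I$ of measure at least $|I|/8$, then all $y$ with $m<\log y<m+2C_1$ are balanced, contrary to \eqref{eq:bal}. The same argument applies to the set where $\log\mu_j<m-2C_1$. Therefore
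\[
\bigl|\{s\in I:|\log\mu_j(s)-m|>2C_1\}\bigr|\le|I|/4 ,
\]
and (B3) completes the proof.
\end{proof}

\subsection{The sign of a scalar symbol}

\begin{proposition}\label{p:sign}
Let $N=1$, let $P=p\ne0$ a.e., and assume \eqref{eq:Toep}. Then either $p>0$ a.e.\ or $p<0$ a.e.
\end{proposition}

\begin{proof}
Using the Cayley transform, we regard $\cT_y$ as a Toeplitz operator on the unit circle with normalized measure $m$. In this proof Hardy spaces refer to the disc. We have $U_y=e^{i\theta_y}$ with $\theta_y=2\arctan(y/p)$. The first two derivatives of $\theta_y$ in $y$ are bounded by absolute multiples of $y^{-1}$ and $y^{-2}$. So $y\mapsto\theta_y$ is a $C^1$ map from $(0,\infty)$ into $L^\infty$. Put
\[
g=\cT_y^{-1}1,\qquad g_*=(\cT_y^*)^{-1}1,\qquad\phi(y)=\langle g,1\rangle .
\]
Both $U_yg$ and $\overline{U_y}g_*$ belong to $\overline{H^2}$. Hence the product $U_yg\overline{g_*}$ belongs to both $\overline{H^1}$ and $H^1$, and so it is constant. Its value is
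\[
\int U_yg\overline{g_*}\,dm=\langle\cT_yg,g_*\rangle=\langle g,1\rangle=\phi(y).
\]
Differentiating the inverse, we obtain
\[
\phi'(y)=-\int i(\partial_y\theta_y)\,U_yg\overline{g_*}\,dm=-i\phi(y)\int\partial_y\theta_y\,dm .
\]
Thus $\phi(y)\exp\bigl(i\int\theta_y\,dm\bigr)$ does not depend on $y$.

As $y\to0$ we have $\theta_y\to0$ a.e., and so $\cT_y1\to1$ in $H^2$. Since the inverses are uniformly bounded, $\phi(y)\to1$. As $y\to\infty$ we have $\theta_y\to\pi\sgn p$ and $U_y\to-1$ a.e., and in the same way $\phi(y)\to-1$. Therefore
\[
\exp\Bigl(i\pi\int\sgn p\,dm\Bigr)=-1 .
\]
The integral lies in $[-1,1]$, so it equals $1$ or $-1$.
\end{proof}

\section{Similarity criteria}\label{s:suf}

\subsection{Sufficient conditions}
In this subsection $\Omega$ is an arbitrary polyhedral set and $J=J_\Omega$.

\begin{proposition}\label{p:sq}
Let $P\ge0$, and let $A=JP(D)$ have the $R$-property. Assume that there are real functions $\ell_1,\dots,\ell_N$ with $\|\ell_j\|_\Omega<\infty$ such that, for almost every $\xi$, each nonzero eigenvalue of $P(\xi)$ is one of the numbers $e^{\ell_j(\xi)}$. Then $A$ is similar to a self-adjoint operator.
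\end{proposition}

\begin{proof}
By Lemma~\ref{l:T}(i) we have $\|T_y^{-1}\|\le K_1:=1+2K$. Choose $\varepsilon\in(0,1/2]$ so small that, for all $j$,
\[
2\varepsilon\|\ell_j\|_\Omega\le\min\{c_0,(2K_1C_\Omega)^{-1}\}.
\]
For $y>0$ put
\[
b_{j,y}=-\varepsilon\,|\ell_j-\log y| .
\]
Let $b=\max\{b_{j,y},-k\}$ with $k>0$. This function is bounded, and (B1) gives $\|b\|_\Omega\le2\varepsilon\|\ell_j\|_\Omega$. The scalar function $e^b$ commutes with $U_y$, so \eqref{eq:T} yields
\[
e^bT_ye^{-b}-T_y=\tfrac12\bigl(e^bJe^{-b}-J\bigr)(I+U_y).
\]
By Lemma~\ref{l:w} this operator has norm at most $(2K_1)^{-1}$. Hence $\|e^bT_y^{-1}e^{-b}\|\le2K_1$. Letting $k\to\infty$ and using dominated convergence, we get
\begin{equation}\label{eq:wres}
\|e^{b_{j,y}}T_y^{-1}f\|\le2K_1\|e^{b_{j,y}}f\|,\qquad f\in\cH,\ \ y>0 .
\end{equation}

For $\lambda>0$ we have $\lambda y/(\lambda^2+y^2)\le e^{-|\log\lambda-\log y|}$. Since $2\varepsilon\le1$, it follows that
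\[
\bigl\|P(\xi)(P(\xi)^2+y^2)^{-1}\bigr\|\le\frac1y\sum_{j=1}^Ne^{2b_{j,y}(\xi)}\quad\text{a.e.}
\]
By \eqref{eq:fact}, $R_y=(L-iy)^{-1}T_y^{-1}$. Together with \eqref{eq:wres} this gives
\[
\|L^{1/2}R_yf\|^2\le\frac1y\sum_{j=1}^N\|e^{b_{j,y}}T_y^{-1}f\|^2\le\frac{4K_1^2}{y}\sum_{j=1}^N\|e^{b_{j,y}}f\|^2 .
\]
Finally, $\int_0^\infty e^{2b_{j,y}(\xi)}y^{-1}dy=1/\varepsilon$ for almost every $\xi$. Therefore
\[
\int_0^\infty\|L^{1/2}R_yf\|^2dy\le\frac{4NK_1^2}{\varepsilon}\,\|f\|^2 .
\]
The claim follows from \eqref{eq:pos} and Theorem~\ref{t:Ves}.
\end{proof}

\begin{proposition}\label{p:S}
Let $p=e^\ell$, where $\ell$ is real and $\|\ell\|_\Omega<\infty$. Then the pair $(J,p(D))$ has the $S$-property, and $Jp(D)$ is similar to a self-adjoint operator.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ with $2\varepsilon\|\ell\|_\Omega\le c_0$. For $y>0$ and $M>1$ put
\[
b=\varepsilon\min\bigl\{\max\{\ell-\log y,0\},\log M\bigr\}.
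\]
Then $b$ is bounded and $\|b\|_\Omega\le c_0$. Also $e^b=1$ on $\{p\le y\}$ and $e^b=M^\varepsilon$ on $\{p>My\}$. By Lemma~\ref{l:w},
\[
M^\varepsilon\bigl\|\one_{\{p>My\}}J\one_{\{p\le y\}}\bigr\|\le\|e^bJe^{-b}\|\le1+c_0C_\Omega .
\]
Taking $M$ large, we obtain the $S$-property. Now apply Propositions~\ref{p:RS} and~\ref{p:sq}.
\end{proof}

\subsection{Criteria for the weight $\sgn x_n$}
In the next two theorems $J$ is multiplication by $\sgn x_n$.

\begin{theorem}\label{t:sys}
Let $P$ be a measurable function on $\nR^n$ with values in the nonnegative $N\times N$ matrices, and let $A=JP(D)$. The following statements are equivalent.
\begin{enumerate}
\item $A$ is similar to a self-adjoint operator.
\item $A$ has the $R$-property.
\item The pair $(J,P(D))$ has the $S$-property.
\item There is a constant $K_1$ such that \eqref{eq:Toep} holds for almost all $\xi'$.
\end{enumerate}
\end{theorem}

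\begin{proof}
Clearly (i) implies (ii). Statements (ii), (iii) and (iv) are equivalent by Proposition~\ref{p:RS} and Lemma~\ref{l:T}. Assume that they hold, and let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $P$. Put $\ell_j=\log\mu_j$ where $\mu_j>0$, and $\ell_j=0$ elsewhere. Theorem~\ref{t:bmo}, applied to $P(\xi',\cdot)$, shows that $\|\ell_j(\xi',\cdot)\|_{\BMO}\le C$ for almost all $\xi'$, with $C$ independent of $\xi'$. So Proposition~\ref{p:sq} yields (i).
\end{proof}

\begin{theorem}\label{t:scal}
Let $p$ be a real measurable function on $\nR^n$, and let $A=Jp(D)$. The following statements are equivalent.
\begin{enumerate}
\item $A$ is similar to a self-adjoint operator.
\item $A$ has the $R$-property.
\item There is a constant $C$ such that \eqref{eq:crit} holds for almost all $\xi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again (i) implies (ii). That (ii) implies (iii) follows from Lemma~\ref{l:T}(ii), Theorem~\ref{t:bmo} and Proposition~\ref{p:sign}.

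Assume (iii). Then $p(\xi)=\sigma(\xi')\one_\Sigma(\xi')e^{\ell(\xi)}$, where $\sigma$ takes the values $1$ and $-1$, the set $\Sigma\subset\nR^{n-1}$ is measurable, and the functions $\ell(\xi',\cdot)$ are uniformly in $\BMO$. Functions of $\xi'$ commute with $J$, and so
\[
\one_{\{|p|>My\}}J\one_{\{|p|\le y\}}=\one_\Sigma\,\one_{\{e^\ell>My\}}J\one_{\{e^\ell\le y\}} .
\]
By Proposition~\ref{p:S} and Theorem~\ref{t:sys}, the operator $A_0=J|p|(D)$ is self-adjoint with respect to an equivalent inner product.

The two eigenspaces of $\sigma$ reduce both $J$ and $|p|(D)$. Accordingly $A_0=A_+\oplus A_-$ and $A=A_+\oplus(-A_-)$. Each of $A_+$ and $A_-$ is symmetric in the new inner product and has $i$ and $-i$ in its resolvent set. Hence each is similar to a self-adjoint operator, and so is $A$.
\end{proof}

\begin{corollary}\label{c:pol}
Let $p$ be a real polynomial on $\nR^n$.
\begin{enumerate}
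\item The operator $(\sgn x_n)p(D)$ is similar to a self-adjoint operator if and only if there is no $\xi'$ for which $p(\xi',\cdot)$ takes both signs.
\item If $p\ge0$, then $J_\Omega\,p(D)$ is similar to a self-adjoint operator for every polyhedral set $\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
For real $a$ and $c$, the function $\log|s-a-ic|$ is obtained from $\log|s-a|$ by composition with $t\mapsto\frac12\log(e^{2t}+c^2)$, which has Lipschitz constant $1$. By (B1) its $\BMO$ seminorm is bounded by an absolute constant. Factoring $p$ on a line, we see that either $p$ vanishes identically there, or the $\BMO$ seminorm of $\log|p|$ on that line is at most an absolute multiple of $\deg p$.

The set of $\xi'$ for which $p(\xi',\cdot)$ takes both signs is open, so it is null only if it is empty. Thus (i) follows from Theorem~\ref{t:scal}. Statement (ii) is trivial for $p=0$. Otherwise it follows from Proposition~\ref{p:S}.
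\end{proof}

\section{The weight $x$}\label{s:lin}

\subsection{The operator}
In this section $n=N=1$. We assume that
\begin{equation}\label{eq:pass}
p\in L^1_{\rm loc}(\nR),\qquad p>0\ \text{ a.e.},\qquad\int_{-\infty}^0p=\int_0^\infty p=\infty .
\end{equation}
Then $h(s)=\int_0^sp$ is an increasing homeomorphism of $\nR$, and both $h$ and $h^{-1}$ preserve null sets. The function $p$ is called {\em doubling} if there is a constant $C$ such that $\int_Ip\le C\int_{I'}p$ for any two adjacent intervals $I$, $I'$ of equal length. This means exactly that $h$ is quasisymmetric.

Let $\cK=L^2(\nR,|x|\,dx)$, let $J$ be multiplication by $\sgn x$, and put $[f,g]=\int xf\bar g\,dx$. The Fourier transform extends to a unitary operator from $\cK$ onto the space $\dot H^{1/2}$ of functions modulo constants with finite norm
\[
\|F\|_{1/2}^2=\frac1{2\pi}\iint\frac{|F(s)-F(t)|^2}{(s-t)^2}\,ds\,dt .
\]
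The set $C_c^\infty(\nR)$ is dense in $\dot H^{1/2}$. We identify the two spaces and denote the transforms of $f,g,u$ by $F,G,U$. Then
\begin{equation}\label{eq:symp}
[f,g]=i\int F'\,\overline G\,ds .
\end{equation}
This is clear for $F,G\in C_c^\infty$. By mollification it holds for all compactly supported absolutely continuous $F,G\in\dot H^{1/2}$. By density it holds, in the sense of distributions, for all $F\in\dot H^{1/2}$ and $G\in C_c^\infty$.

A class in $\dot H^{1/2}$ has at most one representative in $L^2(p\,ds)$. On the classes which have one, we use it to define
\[
\fa_p[f,g]=\int F\,\overline G\,p\,ds .
\]
This form is densely defined in $\cK$. It is closed, by Fatou's lemma applied to the double integral along an a.e.\ convergent subsequence. Let $L_p$ be the associated nonnegative self-adjoint operator in $\cK$, and put $A_p=JL_p$. Thus $u\in\dom A_p$ and $A_pu=f$ if and only if
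\begin{equation}\label{eq:weak}
u\in\dom\fa_p\quad\text{and}\quad\fa_p[u,g]=[f,g]\quad\text{for all}\quad g\in\dom\fa_p .
\end{equation}
The operator $A_p$ is the form realization of $x^{-1}p(D)$. In particular, $A_1$ is multiplication by $1/x$, which is self-adjoint in $\cK$.

\subsection{The criterion}
We use the following consequence of the Beurling--Ahlfors extension theorem, see \cite{BA56,NS95}: if $h$ is quasisymmetric, then $F\mapsto F\circ h$ is a bounded and boundedly invertible operator in $\dot H^{1/2}$.

\begin{theorem}\label{t:lin}
Let $p$ satisfy \eqref{eq:pass}. The following statements are equivalent.
\begin{enumerate}
\item $A_p$ is similar to a self-adjoint operator in $\cK$.
\item $A_p$ has the $R$-property.
\item $p$ is doubling.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii) and put $VF=F\circ h$. By \eqref{eq:symp} and a change of variable, $[Vf,Vg]=[f,g]$ for $F,G\in C_c^\infty$, and hence for all $f,g\in\cK$. The same change of variable shows that $V$ maps $\dom\fa_1$ onto $\dom\fa_p$ and that $\fa_p[Vf,Vg]=\fa_1[f,g]$. Now \eqref{eq:weak} gives $A_p=VA_1V^{-1}$, which proves (i). Clearly (i) implies (ii).

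Assume (ii). Let $F\in C_c^\infty$, let $u=R_yf$, and let $U$ be the representative of its transform in $L^2(p\,ds)$. Testing with $G\in C_c^\infty$ and using \eqref{eq:symp} and \eqref{eq:weak}, we get $pU+yU'=iF'$. Hence $W=F+iyU$ is locally absolutely continuous, and
\[
W'=-y^{-1}p\,(W-F),\qquad W\in L^2(p\,ds),\qquad\|W\|_{1/2}\le(1+K)\|F\|_{1/2}.
\]
By \eqref{eq:pass} the homogeneous solution $e^{-h/y}$ is not in $L^2(p\,ds)$. So $W$ is the only solution in this space. For $y=-1/t$ with $t>0$ it is
\begin{equation}\label{eq:W}
W(s)=t\int_s^\infty e^{-t|h(\sigma)-h(s)|}F(\sigma)p(\sigma)\,d\sigma .
\end{equation}
Indeed, this function solves the equation, and in the variable $h(s)$ it is the convolution of an $L^2$ function with an integrable kernel. For $y=1/t$ the integral is taken over $(-\infty,s)$ instead.

The resulting family of estimates is invariant under affine changes of $s$, including reflections. It therefore suffices to bound $\int_0^1p$ by a multiple of $a=\int_1^2p$ which depends only on $K$. Fix $F\in C_c^\infty(-2,2)$ with $0\le F\le1$ and $F=1$ on $[-1,1]$.

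Suppose that $\int_0^1p\ge4^ma$ for an integer $m\ge1$. Define $1=s_0>s_1>\dots>s_m\ge0$ by $h(2)-h(s_k)=4^ka$. For some $k$ we have $d:=s_k-s_{k+1}\le1/m$. Take $t=(4^ka)^{-1}$ in \eqref{eq:W}. Since
\[
t\bigl(h(2)-h(s_k)\bigr)=1\quad\text{and}\quad t\bigl(h(1)-h(s_{k+1})\bigr)\ge3,
\]
we have $W\le1-e^{-1}$ on $[s_k,\infty)$ and $W\ge1-e^{-3}$ on $[-1,s_{k+1}]$. Consequently
\[
2\pi\|W\|_{1/2}^2\ge(e^{-1}-e^{-3})^2\int_0^1\!\!\int_0^1\frac{d\sigma\,d\tau}{(d+\sigma+\tau)^2}\ge(e^{-1}-e^{-3})^2\log\frac m3 .
\]
Thus $m$ is bounded in terms of $K$, which proves (iii).
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
Let $\psi\not\equiv0$ be the exponent of a symmetric L\'evy process in $\nR^n$, that is,
\[
\psi(\xi)=Q\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,\nu(dz),
\]
where $Q\ge0$ and $\nu$ is a symmetric L\'evy measure. We claim that $J_\Omega\psi(D)$ is similar to a self-adjoint operator for every polyhedral set $\Omega$. For $n=1$ the same is true of $x^{-1}\psi(D)$. No regularity or scaling assumption on $\nu$ is needed.

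The function $\sqrt\psi$ is continuous and even, and it is subadditive by Minkowski's inequality. Its zero set is a proper closed subgroup, hence a null set. Consider a line $s\mapsto\xi+sv$ on which $\psi>0$ a.e., and put $a(s)=\sqrt{\psi(\xi+sv)}$ and $d(s)=\sqrt{\psi(sv)}$. Then
\begin{equation}\label{eq:sub}
|a(s)-a(t)|\le d(s-t)\le a(s)+a(t).
\end{equation}
Let $I$ be a compact interval, let $m=\max_Ia$, and let $X_\tau=\{s\in I:a(s)\le\tau m\}$. We show that
\begin{equation}\label{eq:level}
|X_\tau|\le12\tau|I| .
\end{equation}
We may assume that $0<\tau\le1/2$ and $X_\tau\ne\emptyset$. By \eqref{eq:sub}, $d$ attains a value at least $(1-\tau)m$ on $[0,|I|]$. By continuity there are points $t_0,\dots,t_k\in[0,|I|]$ with $d(t_i)=3i\tau m$ and $k+1\ge(6\tau)^{-1}$. We have $d(t_i-t_j)\ge3\tau m$ for $i\ne j$, while $d\le2\tau m$ on $X_\tau-X_\tau$. So the sets $X_\tau+t_i$ are disjoint. They lie in an interval of length $2|I|$, and \eqref{eq:level} follows.

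Integrating \eqref{eq:level} gives $|I|^{-1}\int_I\log(m/a)\le1+\log12$. Hence the $\BMO$ seminorm of $\log\psi$ on the line is at most $4(1+\log12)$, and Proposition~\ref{p:S} applies.

By \eqref{eq:sub} we also have $a\le3m$ on an adjacent interval of the same length, and by \eqref{eq:level} we have $a>m/24$ on at least half of $I$. So for $n=1$ the function $\psi$ is doubling. In particular it satisfies \eqref{eq:pass}, and Theorem~\ref{t:lin} applies.
\end{example}

\begin{example}
Smoothness and positivity of the symbol do not suffice. For $p(\xi)=e^{-\xi^2}$ and for $p(\xi)=\cosh\xi$, the mean oscillation of $\log p$ over $[0,t]$ is unbounded as $t\to\infty$. By Theorem~\ref{t:scal}, in neither case is $(\sgn x)p(D)$ similar to a self-adjoint operator. In the first case this operator is bounded and $p(D)$ is convolution with a Gaussian.

The two weights lead to different classes of symbols. The function $p(\xi)=(1+|\xi|)^{-1}$ satisfies \eqref{eq:pass} and $\log p\in\BMO$. It is not doubling, as one sees by comparing $[0,t]$ with $[t,2t]$. Hence $(\sgn x)p(D)$ is similar to a self-adjoint operator, and $x^{-1}p(D)$ is not.
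\end{example}

\begin{example}
Let $p$ be as in Proposition~\ref{p:S}, and let a matrix symbol satisfy $c\,pI\le P\le C\,pI$ with $0<c\le C$. The spectral measure of $P(D)$ satisfies
\[
E((My,\infty))\le\one_{\{p>My/C\}},\qquad E([0,y])\le\one_{\{p\le y/c\}} .
\]
So the $S$-property passes from $p$ to $P$. By Theorem~\ref{t:sys}, $(\sgn x_n)P(D)$ is similar to a self-adjoint operator. With $p=|\xi|^{2k}$ this covers all homogeneous positive elliptic systems with constant coefficients, for instance the Lam\'e operator $-\Delta-\gamma\nabla\operatorname{div}$ with $\gamma>-1$.
\end{example}

\begin{example}
Corollary~\ref{c:pol} does not extend to systems. Let $n=N=2$ and $L=I-\nabla\operatorname{div}$, so that $P(\xi)=I+\xi\xi^{\top}$. The eigenvalues $1$ and $1+|\xi|^2$ of $P$ satisfy the conclusion of Theorem~\ref{t:bmo} uniformly in $\xi_1$.

Let $t>0$, let $a\ne0$ be a square integrable function supported in $[t,2t]$, and define $u$ by
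\[
\hat u(\xi)=\frac{a(\xi_1)}{|\xi|^2}\begin{pmatrix}-\xi_2\\ \xi_1\end{pmatrix}.
\]
Then $Lu=u$. For $\xi_1>0$, the operator $J$ acts in the variable $\xi_2$ as $-1$ on $(\xi_2+i\xi_1)^{-1}$ and as $+1$ on $(\xi_2-i\xi_1)^{-1}$. It follows that
\[
\widehat{Ju}(\xi)=-i\,\frac{a(\xi_1)}{|\xi|^2}\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}.
\]
Hence $Ju$ lies in the range of $E([1+t^2,\infty))$. Since $t$ is arbitrary, the $S$-property fails. By Theorem~\ref{t:sys}, the operator $(\sgn x_2)(I-\nabla\operatorname{div})$ is not similar to a self-adjoint operator, although its symbol is a uniformly positive matrix polynomial.
\end{example}

\begin{thebibliography}{99}

\bibitem{Be85} R. Beals, {\em Indefinite Sturm--Liouville problems and half-range completeness}, J. Differential Equations {\bf 56} (1985), 391--407.

\bibitem{BA56} A. Beurling, L. Ahlfors, {\em The boundary correspondence under quasiconformal mappings}, Acta Math. {\bf 96} (1956), 125--142.

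\bibitem{CRW76} R. Coifman, R. Rochberg, G. Weiss, {\em Factorization theorems for Hardy spaces in several variables}, Ann. of Math. {\bf 103} (1976), 611--635.

\bibitem{Cu85} B. \'{C}urgus, {\em On the regularity of the critical point infinity of definitizable operators}, Integral Equations Operator Theory {\bf 8} (1985), 462--488.

\bibitem{CD15} B. \'{C}urgus, V. Derkach, {\em Partially fundamentally reducible operators in Kre\u{\i}n spaces}, Integral Equations Operator Theory {\bf 82} (2015), 469--518.

\bibitem{CDT24} B. \'{C}urgus, V. Derkach, C. Trunk, {\em Indefinite Sturm--Liouville operators in polar form}, Integral Equations Operator Theory {\bf 96} (2024), Paper No.~2; arXiv:2101.00104.

\bibitem{CN95} B. \'{C}urgus, B. Najman, {\em The operator $(\sgn x)\,d^2/dx^2$ is similar to a selfadjoint operator in $L^2(\nR)$}, Proc. Amer. Math. Soc. {\bf 123} (1995), 1125--1128.

\bibitem{CN96} B. \'{C}urgus, B. Najman, {\em Positive differential operators in Krein space $L^2(\nR)$}, Oper. Theory Adv. Appl. {\bf 87} (1996), 95--104.

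\bibitem{CN98} B. \'{C}urgus, B. Najman, {\em Positive differential operators in Krein space $L^2(\nR^n)$}, Oper. Theory Adv. Appl. {\bf 106} (1998), 113--129.

\bibitem{CMW92} M. Cwikel, J. E. McCarthy, T. H. Wolff, {\em Interpolation between weighted Hardy spaces}, Proc. Amer. Math. Soc. {\bf 116} (1992), 381--388.

\bibitem{FN98} A. Fleige, B. Najman, {\em Nonsingularity of critical points of some differential and difference operators}, Oper. Theory Adv. Appl. {\bf 102} (1998), 85--95.

\bibitem{Ga} J. B. Garnett, {\em Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ka00} I. M. Karabash, {\em $J$-selfadjoint ordinary differential operators similar to selfadjoint operators}, Methods Funct. Anal. Topology {\bf 6} (2000), no.~2, 22--49.

\bibitem{Ka08} I. M. Karabash, {\em Abstract kinetic equations with positive collision operators}, arXiv:0708.2510.

\bibitem{Ko13} A. Kostenko, {\em The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality}, Adv. Math. {\bf 246} (2013), 368--413.

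\bibitem{NS95} S. Nag, D. Sullivan, {\em Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. {\bf 32} (1995), 1--34.

\bibitem{Pa70} L. B. Page, {\em Bounded and compact vectorial Hankel operators}, Trans. Amer. Math. Soc. {\bf 150} (1970), 529--539.

\bibitem{St79} J.-O. Str\"omberg, {\em Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. {\bf 28} (1979), 511--544.

\bibitem{Ve72} K. Veseli\'c, {\em On spectral properties of a class of $J$-selfadjoint operators, I}, Glasnik Mat. Ser. III {\bf 7} (1972), 229--248.

\end{thebibliography}

\end{document}
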